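\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}

\title{The evaporation of Axion Relic Pockets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Axion relic pockets are a dark matter candidate in which hot axions hold open a region of false vacuum. Their coupling to photons has so far been constrained through conversion in external fields. We show that a pocket also radiates in empty space, at the same order in the coupling, because an axion can decay to two photons while it reflects from the wall. We find the exact leading-order rate for every mode of a hard spherical pocket. We then prove that any static wall across which the axion mass rises monotonically gives a decay probability of at least $g_{a\gamma\gamma}^2k^2/16\pi^2$ per reflection, where $k$ is the normal momentum. This sets a minimum luminosity and a minimum photon spectrum. Pockets formed at temperature $T_t$ survive until today only if $|g_{a\gamma\gamma}|<3.6\cdot10^{-15}\,{\rm GeV}^{-1}(T_t/{\rm TeV})^{-7/4}$, and the isotropic gamma-ray background lowers the coefficient to about $2\cdot10^{-19}\,{\rm GeV}^{-1}$. These limits are stronger than the existing IceCube limit by at least nine and thirteen orders of magnitude, and they extend to the heaviest pockets allowed by microlensing. For thin walls, tree-level graviton emission requires $T_t\lesssim200$ TeV even if the axion has no coupling to the Standard Model.}

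\begin{document}
\maketitle

\section{Introduction}

Dark matter need not consist of individual particles. A first-order phase transition can leave behind macroscopic objects, supported by particles that are too heavy in the new phase to enter it \cite{Witten,Gross}. Axion Relic Pockets (ARPs) are an economical example \cite{Carenza}. The axion mass depends exponentially on a dilaton, and when the dilaton tunnels, the axions are swept into shrinking regions of false vacuum until their pressure halts the walls. If ARPs make up the dark matter, their size, mass and internal temperature all follow from the temperature $T_t$ of the Standard Model (SM) plasma at the transition.

Khater, Marsh and Nikolis \cite{KMN} recently studied pockets with the interaction
\begin{equation}
\mathcal L=-\tfrac14\,g\,aF_{\mu\nu}\tilde F^{\mu\nu}\,,\qquad g\equiv g_{a\gamma\gamma}\,.
\label{eq:L}
\end{equation}
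They calculated the rate at which a trapped axion converts into one photon in a uniform electric field $E_0$, and found $g^2E_0^2R/3$ at high energy for a pocket of radius $R$. Applying this to atomic fields, they used IceCube data to limit $g$ for $T_t\gtrsim5\cdot10^3$ TeV. To our knowledge this is the only existing limit on the coupling of the trapped axions.

Ref.~\cite{KMN} also pointed out that axions might decay in the wall, where they become massive. The effect was not calculated. It was taken to be harmless when $m_\phi\gtrsim g^2m_{\rm TV}^3$, where $m_\phi^{-1}$ is the wall thickness and $m_{\rm TV}$ is the axion mass in the true vacuum. Emission from the surface is known to govern the evaporation of Q-balls \cite{Cohen}, and boundary decays have been discussed for pockets filled with fermions \cite{DelGrosso}.

In this paper we calculate the surface emission of ARPs. It remains finite for an infinitely thin and infinitely high wall, and we prove that this limit radiates \emph{least} among all monotonic walls. One can therefore constrain $g$ without knowing the dilaton potential. We use perturbation theory with the exact mode functions of the background, as is standard for transition radiation at bubble walls \cite{BM} and for axion conversion at interfaces \cite{Ioannisian}. The new ingredient is the identity \eqref{eq:identity}, which bounds the overlap integral from below.

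The effect is large. At any coupling within reach of the IceCube analysis of Ref.~\cite{KMN}, a pocket radiates away its mass in less than a second. The gamma-ray sky is therefore a far more sensitive probe of ARPs than a terrestrial detector.

Sec.~\ref{sec:properties} collects the pocket properties and our assumptions. Sec.~\ref{sec:decay} derives the decay rate and its lower bound, and Sec.~\ref{sec:thermal} sums over the thermal gas. Sec.~\ref{sec:limits} gives the constraints, and Sec.~\ref{sec:other} treats other final states, including gravitons. Three appendices contain the longer calculations.

\section{Pocket properties and assumptions}
\label{sec:properties}

The pressure of the axion gas balances the vacuum energy difference $\Delta V$. For a thermal gas at temperature $T_a$, this fixes the pocket mass $M$:
\begin{equation}
\Delta V=\frac{\pi^2}{90}T_a^4\,,\qquad M=4\Delta V\,\frac{4\pi R^3}{3}=\frac{8\pi^3}{135}R^3T_a^4\,.
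\label{eq:mass}
\end{equation}
For numerical values we use the dark matter relations of Refs.~\cite{Carenza,KMN}, with the benchmark of Ref.~\cite{KMN} (in its notation, $\alpha=1.6$ and $\epsilon^4=0.15$) and $g_\star=106.75$. Writing $\tilde T_t=T_t/{\rm TeV}$,
\begin{equation}
R=3.2\cdot10^{-4}\,{\rm m}\;\tilde T_t^{-2}\,,\qquad
T_a=4.1\,{\rm GeV}\;\tilde T_t^{3/4}\,,\qquad
M=3.7\cdot10^{12}\,{\rm kg}\;\tilde T_t^{-3}\,.
\label{eq:benchmark}
\end{equation}
Microlensing requires $\tilde T_t\gtrsim0.007$. Our thermal averages hold at leading order in $1/(T_aR)$. Since $T_aR=6.6\cdot10^{12}\,\tilde T_t^{-5/4}$, we apply them for $\tilde T_t\lesssim10^9$.

As in Ref.~\cite{KMN}, we treat the axions as a weakly interacting gas in a fixed dilaton background. Photons cross the wall freely, and Eq.~\eqref{eq:L} holds with constant $g$ at energies of order $T_a$. We neglect the false-vacuum axion mass and take $m_{\rm TV}\gg T_a$.

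Where Ref.~\cite{KMN} imposes a Dirichlet condition, we allow a general profile $U(\mathbf x)=m_a^2(\mathbf x)$, so that the modes obey
\begin{equation}
(-\nabla^2+U)\,u=\omega^2u\,.
\label{eq:mode}
\end{equation}
We assume only that $U$ is non-decreasing outwards and that the wall is thin compared with $R$. It may be thick or thin compared with the axion wavelength. Monotonicity holds whenever the dilaton passes monotonically between its two vacua, because the axion mass is an exponential function of it \cite{Carenza}.

A fixed background omits thermal and quantum fluctuations of the wall. Their size is set by $T_a^3/\sigma$, with $\sigma$ the tension, and this ratio need not be small in every model. We do not calculate these corrections. Our limits on $g$ scale as the inverse square root of the emission rate.

\section{Axion decay inside spherical pockets}
\label{sec:decay}

This section has two main results. Eq.~\eqref{eq:hard} is the two-photon decay rate of any mode of a hard pocket. Eq.~\eqref{eq:floor} is a lower bound on the decay probability at any monotonic wall.

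\subsection{Decay rate of a bound mode}

A free massless axion cannot decay, since the two photons would be collinear and the vertex would vanish. A trapped axion has a definite energy $\omega$ but a spread of momenta. Its components with $|\mathbf Q|<\omega$ are timelike, and these can decay.

Let $\int d^3x\,|u|^2=1$ and $\tilde u(\mathbf Q)=\int d^3x\,e^{-i\mathbf Q\cdot\mathbf x}u$. The amplitude to emit a photon pair of total momentum $\mathbf Q$ is the usual vertex multiplied by $\tilde u(\mathbf Q)/\sqrt{2\omega}$. Summed over polarisations, the squared vertex is $g^2s^2/2$, where $s=\omega^2-Q^2$ is the squared invariant mass of the pair. The phase space of two identical photons at fixed $(\omega,\mathbf Q)$ is $1/16\pi$. The golden rule then gives
\begin{equation}
\Gamma_{\gamma\gamma}=\frac{g^2}{64\pi\omega}\int_{Q<\omega}\frac{d^3Q}{(2\pi)^3}\,(\omega^2-Q^2)^2\,|\tilde u(\mathbf Q)|^2\,.
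\label{eq:master}
\end{equation}
For a plane wave of mass $m$ this equals $(m/\omega)\,g^2m^3/64\pi$, the time-dilated vacuum width.

\subsection{Hard wall}

Write $u=\chi(r)Y_{lm}/r$ and $f_Q(r)=Qr\,j_l(Qr)$. Expanding the plane wave in spherical harmonics turns Eq.~\eqref{eq:master} into
\begin{equation}
\Gamma_{\gamma\gamma}=\frac{g^2}{32\pi^2\omega}\int_0^\omega dQ\,S_l(Q)^2\,,\qquad
S_l(Q)=(\omega^2-Q^2)\int_0^\infty dr\,\chi f_Q\,.
\label{eq:radial}
\end{equation}
For a Dirichlet wall, $\omega R=\alpha_{nl}$ is a zero of $j_l$, and normalisation gives $\chi'(R)^2=2\omega^2/R$. Inside the pocket $(\chi'f_Q-\chi f_Q')'=-(\omega^2-Q^2)\chi f_Q$, so $S_l(Q)=-\chi'(R)f_Q(R)$. We also need
\begin{equation}
\int_0^{\alpha}dx\,x^2j_l^2(x)=\frac{\alpha^3}{2}\left[j_l^2(\alpha)-j_{l-1}(\alpha)j_{l+1}(\alpha)\right].
\end{equation}
At a zero of $j_l$ we have $j_{l-1}=-j_{l+1}$, and hence
\begin{equation}
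\boxed{\;\Gamma^{nl}_{\gamma\gamma}=\frac{g^2\omega^2}{32\pi^2R}\,c_{nl}\,,\qquad c_{nl}=\alpha_{nl}^2\,j_{l+1}^2(\alpha_{nl})\,.\;}
\label{eq:hard}
\end{equation}
This holds for all $n$ and $l$, and $c_{n0}=1$.

For large $\alpha_{nl}$, define the angle of incidence by $\sin\theta=(l+\frac12)/\alpha_{nl}$. Debye's expansion \cite{DLMF} gives $c_{nl}\to\cos\theta$ and a spacing $\pi/\cos\theta$ between successive zeros. The modes at fixed energy are then distributed as $\sin\theta\cos\theta\,d(\sin\theta)$, so that
\begin{equation}
\langle c_{nl}\rangle=\frac{\int_0^1dx\,x(1-x^2)}{\int_0^1dx\,x\sqrt{1-x^2}}=\frac34\,.
\label{eq:cavg}
\end{equation}

\paragraph{Comparison with conversion} The $m$-averaged rate derived in Ref.~\cite{KMN}, for a false-vacuum mass $m_a$ and $k_{nl}=\alpha_{nl}/R$, is
\begin{equation}
\Gamma^{nl}_{a\to\gamma}=\frac{4g^2E_0^2R\,\omega^2k_{nl}^2}{3m_a^4}\,j_l^2(\omega R)\,.
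\end{equation}
As $m_a\to0$ we have $j_l(\omega R)\simeq-j_{l+1}(\alpha_{nl})Rm_a^2/2\omega$, and the same factor $c_{nl}$ appears. The two final states do not interfere, so their rates add:
\begin{equation}
\Gamma^{nl}=g^2c_{nl}\left(\frac{\omega^2}{32\pi^2R}+\frac{E_0^2R}{3}\right).
\label{eq:total}
\end{equation}
The high-energy formula $g^2E_0^2R/3$ is thus the second term for $l\ll\omega R$. For an isotropic gas it becomes $g^2E_0^2R/4$. The first term dominates unless $E_0\gtrsim0.1\,\omega/R$. For $\omega=3T_a$ and $\tilde T_t\geq5\cdot10^3$, that would take a field equivalent to at least $6\cdot10^{13}$ T.

\subsection{Walls of arbitrary shape}
\label{sec:shape}

One might suspect that Eq.~\eqref{eq:hard} is an artefact of the kink in a Dirichlet mode, and that a smooth wall would remove it. We now show that smoothing the wall can only increase the emission. We treat the wall as locally flat. Appendix~\ref{app:sphere} gives the exact counterpart for a sphere.

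Let $U(z)$ be non-decreasing and integrable at $z\to-\infty$, with $U(+\infty)=m_{\rm TV}^2$. Jumps are allowed, in which case $U'$ contains delta functions. An axion with normal momentum $0<k<m_{\rm TV}$ has the mode $e^{i\mathbf p\cdot\mathbf x_\parallel}u(z)$, where $u$ is real, decays as $z\to+\infty$, and satisfies
\begin{equation}
u''=(U-k^2)u\,,\qquad u\to2\sin(kz+\delta_k)\quad{\rm as}\quad z\to-\infty\,.
\label{eq:planar}
\end{equation}
The incident wave has unit amplitude and flux $k/\omega$. A photon pair with normal momentum $q$ has $s=k^2-q^2$, so $|q|<k$. In this range, Eq.~\eqref{eq:planar} shows that $s\,\tilde u(q)$ is the Fourier transform of $Uu$. Dividing Eq.~\eqref{eq:master} by the flux, we obtain the decay probability per reflection,
\begin{equation}
\frac{dP}{dq}=\frac{g^2}{128\pi^2k}\,|S(q)|^2\,,\qquad S(q)=\int dz\,e^{-iqz}\,U(z)u(z)\,.
\label{eq:dPdq}
\end{equation}

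To bound this oscillatory integral, we introduce the partial transforms
\begin{equation}
\varphi(z)=\int_z^\infty dz'\,e^{-iqz'}u\,,\qquad y(z)=\int_z^\infty dz'\,e^{-iqz'}Uu\,.
\end{equation}
They satisfy $y(-\infty)=S(q)$ and $y(+\infty)=0$. Substituting $Uu=u''+k^2u$ and integrating by parts twice gives
\begin{equation}
y=s\,\varphi-(u'+iqu)\,e^{-iqz}\,.
\label{eq:y}
\end{equation}
Since $s>0$, this also shows that $\varphi$ is bounded. Now use $y'=-Uu\,e^{-iqz}$, $\varphi'=-u\,e^{-iqz}$ and the reality of $u$:
\begin{equation}
\frac{d|y|^2}{dz}=-2Uu\left[s\,{\rm Re}\big(\varphi\,e^{iqz}\big)-u'\right]
=U\,\frac{d}{dz}\Big(u^2+s|\varphi|^2\Big)\,.
\end{equation}
We integrate over $z$ and move the derivative onto $U$. The boundary terms vanish, because $U\to0$ on the left and $u,\varphi\to0$ on the right. Thus
\begin{equation}
|S(q)|^2=\int dz\,U'\Big(u^2+s|\varphi|^2\Big)\,.
\end{equation}
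The first term is fixed by the momentum that the axion delivers to the wall. Indeed, Eq.~\eqref{eq:planar} implies
\begin{equation}
\frac{d}{dz}\left[u'^2+(k^2-U)u^2\right]=-U'u^2\,.
\end{equation}
The bracket runs from $4k^2$ to zero, so $\int dz\,U'u^2=4k^2$. We arrive at the exact identity
\begin{equation}
|S(q)|^2=4k^2+(k^2-q^2)\int dz\,U'(z)\,|\varphi(z)|^2\,.
\label{eq:identity}
\end{equation}
For $U'\geq0$ the last term is non-negative. Therefore, for every $|q|<k$,
\begin{equation}
\boxed{\;\frac{dP}{dq}\geq\frac{g^2k}{32\pi^2}\,,\qquad{\rm and\ so}\qquad P\geq\frac{g^2k^2}{16\pi^2}\,.\;}
\label{eq:floor}
\end{equation}
This is the central result of the paper. It involves neither the height nor the thickness of the wall.

\paragraph{The bound is sharp} Consider a step, $U=m_{\rm TV}^2\Theta(z)$. Matching at $z=0$ gives $u(0)^2=4k^2/m_{\rm TV}^2$, and direct integration gives
\begin{equation}
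|S(q)|^2=\frac{4k^2m_{\rm TV}^2}{m_{\rm TV}^2-k^2+q^2}\,,\qquad
P=\frac{g^2k^2}{16\pi^2}\,\frac{\arcsin\xi}{\xi\sqrt{1-\xi^2}}\,,\qquad\xi=\frac{k}{m_{\rm TV}}\,.
\end{equation}
This agrees with Eq.~\eqref{eq:identity} and saturates Eq.~\eqref{eq:floor} as $m_{\rm TV}\to\infty$. It also reproduces the spherical result. A ray at angle $\theta$ has $k=\omega\cos\theta$ and meets the wall once per time $2R\cos\theta$. Its decay rate is then $g^2\omega^2\cos\theta/32\pi^2R$, which is Eq.~\eqref{eq:hard} with $c_{nl}=\cos\theta$.

The step corresponds to $m_\phi\to\infty$, so it satisfies the criterion $m_\phi\gtrsim g^2m_{\rm TV}^3$ of Ref.~\cite{KMN} with an arbitrary margin. That criterion is therefore not sufficient for stability. An axion reflects about $t_0/R$ times during the age of the universe $t_0$, and stability requires $P\lesssim R/t_0$.

\section{Photon emission from a thermal pocket}
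\label{sec:thermal}

\subsection{Luminosity and lifetime}

For an isotropic gas with occupation numbers $n(\omega)$, the flux onto the wall is $\omega^2n\,d\omega\,\mu\,d\mu/4\pi^2$, where $\mu=k/\omega$. Each decay releases the energy $\omega$. By Eq.~\eqref{eq:floor}, the luminosity obeys
\begin{equation}
L\geq4\pi R^2\int_0^\infty\frac{d\omega\,\omega^3n}{4\pi^2}\int_0^1d\mu\,\mu\,\frac{g^2\omega^2\mu^2}{16\pi^2}
=\frac{g^2R^2}{64\pi^3}\int_0^\infty d\omega\,\omega^5n(\omega)\,.
\label{eq:Lgeneral}
\end{equation}
For the Bose distribution the integral is $8\pi^6T_a^6/63$, so
\begin{equation}
L\geq L_0=\frac{\pi^3}{504}\,g^2R^2T_a^6\,.
\label{eq:L0}
\end{equation}
Summing the exact rates \eqref{eq:hard} with the average \eqref{eq:cavg} gives the same $L_0$. With Eqs.~\eqref{eq:mass} and \eqref{eq:benchmark}, the fractional rate of mass loss is at least
\begin{equation}
\Gamma_M\equiv\frac{L_0}{M}=\frac{15}{448}\,\frac{g^2T_a^2}{R}
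=5.4\cdot10^{11}\,{\rm s}^{-1}\left(\frac{g}{{\rm GeV}^{-1}}\right)^2\tilde T_t^{7/2}\,.
\label{eq:GammaM}
\end{equation}

The pocket cannot shut off this emission by cooling, because pressure balance fixes $T_a$. It shrinks instead, and the vacuum energy released keeps the gas hot. From $\dot M=-L$ and $M\propto R^3$ we find $\dot R\leq-5g^2T_a^2/448$. The pocket therefore evaporates in a time
\begin{equation}
t_{\rm ev}\leq\frac{448\,R}{5\,g^2T_a^2}=\frac{3}{\Gamma_M}\,.
\label{eq:tev}
\end{equation}
The thermal description fails once the radius approaches $1/T_a$, but by then only a fraction of order $(T_aR)^{-3}$ of the initial mass is left.

\subsection{Spectrum}

Eq.~\eqref{eq:floor} holds separately at each $q$, and the decay is isotropic in the rest frame of the pair for any wall. The hard wall therefore gives the smallest emission at \emph{each photon energy}. Appendix~\ref{app:spectrum} shows that
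\begin{align}
\frac{d\dot N_\gamma}{dE}&\geq\frac{g^2R^2}{64\pi^3}\int_E^\infty d\omega\,\frac{\omega^3\,h(E/\omega)}{e^{\omega/T_a}-1}\,,
\label{eq:spectrum}\\
h(x)&=\frac83\Big[2x(1-x)-x^2(3-2x)\ln x-(1-x)^2(1+2x)\ln(1-x)\Big]\,.
\label{eq:h}
\end{align}
The moments $\int_0^1dx\,x^jh$ are $2$, $1$, $16/27$ and $7/18$ for $j=0,1,2,3$. Weighting the photons of this minimum spectrum by their energy,
\begin{equation}
\langle E\rangle=\frac{16}{27}\,\frac{6\zeta(7)}{\zeta(6)}\,T_a=3.52\,T_a\,,\qquad
\langle E^2\rangle=\frac{7}{18}\,\frac{42\zeta(8)}{\zeta(6)}\,T_a^2=16.1\,T_a^2\,.
\label{eq:moments}
\end{equation}
All pockets allowed by microlensing have $T_a\gtrsim0.1$ GeV, so they all shine in gamma rays.

\section{Constraining ARPs with their own radiation}
\label{sec:limits}

\subsection{Survival}

Dark matter pockets must have $t_{\rm ev}>t_0=4.35\cdot10^{17}$ s. Eqs.~\eqref{eq:GammaM} and \eqref{eq:tev} then require
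\begin{equation}
|g|<3.6\cdot10^{-15}\,{\rm GeV}^{-1}\;\tilde T_t^{-7/4}\,.
\label{eq:survival}
\end{equation}
This limit needs no model of photon propagation or detection.

\subsection{The isotropic gamma-ray background}

A stronger limit follows from an energy budget of the kind long used for electromagnetic cascades \cite{BK}. We attribute the entire measured background to ARPs and ignore their emission in our own halo. Both choices weaken the limit.

Fermi-LAT has measured the isotropic background between 100 MeV and 820 GeV \cite{Fermi}. Its intensity is $(7.2\pm0.6)\cdot10^{-6}\,{\rm cm^{-2}s^{-1}sr^{-1}}$, with a further foreground uncertainty of $^{+15\%}_{-30\%}$. Its spectrum is a power law of index $2.32\pm0.02$ with an exponential cut-off. We raise the intensity by two standard deviations and then by 15\%, harden the index to 2.28, and drop the cut-off. This gives an energy flux of $4.4\cdot10^{-6}\,{\rm GeV\,cm^{-2}s^{-1}sr^{-1}}$, so the energy density in the band obeys
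\begin{equation}
\rho_\gamma<2\cdot10^{-15}\,{\rm GeV\,cm^{-3}}\,.
\end{equation}

Pockets were larger and brighter in the past, so it is conservative to use their present luminosity. Those at redshift $z<1$ contribute at least
\begin{equation}
f\,\rho_{\rm DM}\,\Gamma_M\int_0^1\frac{dz}{(1+z)^2H(z)}
\end{equation}
to $\rho_\gamma$, where $f$ is the fraction of the redshifted energy that arrives within the band. For $H_0=67.4\,{\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.315$ the integral is $0.41/H_0$, and $\rho_{\rm DM}=1.26\cdot10^{-6}\,{\rm GeV\,cm^{-3}}$ \cite{Planck}. Hence
\begin{equation}
\Gamma_M<8.4\cdot10^{-27}\,{\rm s}^{-1}/f\,.
\label{eq:GammaLimit}
\end{equation}

The fraction $f$ is of order one at both ends of the parameter range. For the coolest pockets the universe is transparent, and photons leave the band only at its lower edge. Eq.~\eqref{eq:moments} and the one-sided Chebyshev inequality place at least 38\% of the energy above $2T_a$. For $T_a\geq0.1$ GeV and $z<1$, these photons arrive above 100 MeV.

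For hot pockets the photons cascade on the background radiation. The resulting spectrum falls approximately as $E^{-3/2}$ below 0.12 GeV and as $E^{-2}$ from there to 390 GeV \cite{BK}, which puts about three quarters of its energy in the band. Dropping sources at $z<0.15$, whose cascades may be incomplete, leaves $f\approx0.5$. We adopt $f=1/3$ throughout. This value is an estimate, since we have not performed a propagation calculation, and we keep its effect explicit:
\begin{equation}
\boxed{\;|g|<2.2\cdot10^{-19}\,{\rm GeV}^{-1}\;\tilde T_t^{-7/4}\,(3f)^{-1/2}\,.\;}
\label{eq:gamma}
\end{equation}
In terms of the present radius and temperature, the same limit reads
\begin{equation}
|g|\,T_a<5\cdot10^{-17}\,(R/{\rm m})^{1/2}\,(3f)^{-1/2}\,.
\end{equation}
This form is independent of how the pockets formed. Table~\ref{tab:limits} lists representative values. Spectral fits that include astrophysical sources reach lifetimes of about $10^{28}$ s for decaying particles \cite{BlancoHooper}, so a dedicated fit of Eq.~\eqref{eq:spectrum} may gain another order of magnitude in $g$.

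\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$T_t$ [TeV] & $R$ [m] & $T_a$ [GeV] & $M$ [kg] & Survival & Gamma rays\\
\hline
$10^{-2}$ & $3.2$ & $0.13$ & $3.7\cdot10^{18}$ & $1\cdot10^{-11}$ & $7\cdot10^{-16}$\\
$1$ & $3.2\cdot10^{-4}$ & $4.1$ & $3.7\cdot10^{12}$ & $4\cdot10^{-15}$ & $2\cdot10^{-19}$\\
$10^{2}$ & $3.2\cdot10^{-8}$ & $130$ & $3.7\cdot10^{6}$ & $1\cdot10^{-18}$ & $7\cdot10^{-23}$\\
$5\cdot10^{3}$ & $1.3\cdot10^{-11}$ & $2.4\cdot10^{3}$ & $29$ & $1\cdot10^{-21}$ & $7\cdot10^{-26}$\\
$10^{8}$ & $3.2\cdot10^{-20}$ & $4.1\cdot10^{6}$ & $3.7\cdot10^{-12}$ & $4\cdot10^{-29}$ & $2\cdot10^{-33}$\\
\hline
\end{tabular}
\caption{Upper limits on $|g|$ in ${\rm GeV}^{-1}$, from Eq.~\eqref{eq:survival} and from Eq.~\eqref{eq:gamma} with $f=1/3$. The IceCube limit of Ref.~\cite{KMN} begins at $T_t=5\cdot10^3$ TeV and lies above $2\cdot10^{-12}\,{\rm GeV}^{-1}$.}
\label{tab:limits}
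\end{table}

\subsection{Comparison with IceCube}

The IceCube event rate found in Ref.~\cite{KMN} is
\begin{equation}
\dot N=\frac{g^2\alpha_{\rm EM}N_On_aR}{3}\int_{b}^{R_{\rm atom}}dr\,\frac{\sqrt{r^2-b^2}}{r^3}\,\big[Z-N_e(r)\big]^2\,.
\end{equation}
Here $N_O=3.1\cdot10^{37}$ is the number of oxygen atoms, $Z=8$, $N_e$ is the enclosed number of electrons, and $b\geq3R/2$ is the smallest impact parameter. The local number density of trapped axions, averaged over space, is $n_a=2.1\cdot10^{-2}\,{\rm cm}^{-3}\,\tilde T_t^{-3/4}$.

The integral is at most $\pi Z^2/4b$, so $\dot N\leq\pi g^2\alpha_{\rm EM}Z^2N_On_a/18$. For $\tilde T_t\geq5\cdot10^3$ and 11.4 years of data, the number of events is at most $4\cdot10^{23}\,(g\,{\rm GeV})^2$. An exclusion at 90\% confidence needs at least 2.3 events, so this search cannot reach below $|g|=2\cdot10^{-12}\,{\rm GeV}^{-1}$.

Eqs.~\eqref{eq:survival} and \eqref{eq:gamma} are therefore stronger by factors of more than $10^9$ and $10^{13}$ wherever the IceCube limit applies. They also cover almost six decades of lower $T_t$, where there was no limit. At $|g|=2\cdot10^{-12}\,{\rm GeV}^{-1}$ and $\tilde T_t=5\cdot10^3$, Eq.~\eqref{eq:tev} gives a lifetime below 0.2 s. Conversely, the formula above predicts fewer than $10^{-18}$ events for any such pockets that survive until today.

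\section{Other emission channels}
\label{sec:other}

\subsection{Standard Model particles}

The identity \eqref{eq:identity} concerns only the axion mode. It therefore applies to any final state $X$ that does not feel the wall and couples linearly to the axion with constant strength. Let $\Gamma_X(m)$ be the width into $X$ of an axion of mass $m$ at rest. Replacing $g^2s^2/64\pi$ by $\sqrt s\,\Gamma_X(\sqrt s)$ in Eq.~\eqref{eq:master} gives
\begin{equation}
P_X\geq\frac{2k}{\pi}\int_{-k}^{k}dq\,\frac{\Gamma_X(\sqrt s)}{s^{3/2}}\,,\qquad s=k^2-q^2\,.
\end{equation}
Couplings to electrons, gluons or weak bosons thus shorten the lifetime further.

\subsection{Gravitons}

Even when $g=0$, a reflecting axion can emit a graviton. Related effects have been studied for particles that cross a bubble wall \cite{Ai} or pierce a domain wall \cite{Galtsov}. This process leaves an axion in the final state, so Eq.~\eqref{eq:identity} does not apply. In this subsection we make the additional assumption that the wall is thin compared with $1/T_a$, which is the Dirichlet limit used in Ref.~\cite{KMN}.

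Let $k$, $k'$ and $q$ be the normal momenta of the incoming axion, the outgoing axion and the graviton. Appendix~\ref{app:graviton} shows that, at tree level,
\begin{equation}
\frac{d^2P_h}{dk'\,dq}=\frac{k'^2}{4\pi^2M_{\rm pl}^2\,q^2}\,,\qquad k'+|q|<k\,,
\label{eq:graviton}
\end{equation}
where $M_{\rm pl}$ is the reduced Planck mass. The growth at small $q$ comes from gravitons that skim the wall, for which the flat approximation eventually fails. Since we need only a lower bound, we discard all emission with $|q|<\delta\,k$. We also drop the Bose enhancement of the outgoing axion. The mean energy radiated per reflection then satisfies
\begin{equation}
\langle\Delta E\rangle\geq\frac{4J(\delta)}{M_{\rm pl}^2}\,\frac{\omega k^2}{16\pi^2}\,,\qquad
J(\delta)=\frac{2}{15\delta}-\frac12+\frac{2\delta}{3}-\frac{\delta^2}{3}+\frac{\delta^4}{30}\,.
\label{eq:J}
\end{equation}
This depends on $\omega$ and $k$ in the same way as the photon loss $\omega P$. Eqs.~\eqref{eq:GammaM}, \eqref{eq:tev} and \eqref{eq:survival} therefore hold with $g^2\to g^2+4J/M_{\rm pl}^2$.

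Taking $\delta=1/4$ gives $J=0.18$, which is equivalent to a coupling of $3.5\cdot10^{-19}\,{\rm GeV}^{-1}$. Survival then requires
\begin{equation}
T_t\lesssim200\,{\rm TeV}\,,\qquad M\gtrsim5\cdot10^{5}\,{\rm kg}\,,\qquad R\gtrsim8\,{\rm nm}\,.
\label{eq:gravlimit}
\end{equation}
A pocket with $\tilde T_t=5\cdot10^3$ lasts less than $2\cdot10^5$ years. Within these approximations, subatomic pockets cannot be the dark matter, whatever their couplings to the SM. Eq.~\eqref{eq:gravlimit} is less general than our photon limits, since we have not shown that it holds for thick walls. The limit on $T_t$ scales as the $-2/7$ power of the emission rate.

\section{Conclusions}

The wall that confines the axions in a relic pocket also allows them to decay. We have calculated the two-photon rate for every mode of a hard pocket, Eq.~\eqref{eq:hard}, and proved that no static monotonic wall gives a smaller decay probability per reflection, Eq.~\eqref{eq:floor}. A thermal pocket consequently has a luminosity of at least $\pi^3g^2R^2T_a^6/504$, with the minimum spectrum \eqref{eq:spectrum}.

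The resulting gamma-ray limit \eqref{eq:gamma} improves on the IceCube limit by more than thirteen orders of magnitude and extends to the microlensing boundary. It is strong enough to test Planck-suppressed couplings. An axion with $|g|\geq\alpha_{\rm EM}/2\pi M_{\rm pl}=4.8\cdot10^{-22}\,{\rm GeV}^{-1}$ can form dark matter pockets only if $T_t\lesssim30$ TeV. For thin walls, gravity alone gives $T_t\lesssim200$ TeV.

Three calculations would sharpen these results: the effect of wall fluctuations, graviton emission from thick walls, and a spectral fit that includes the Galactic halo. Large pockets from transitions near the electroweak scale remain viable at small $g$. Their signature is a broad gamma-ray bump near $3.5\,T_a$, with a brightness proportional to the dark matter column density.

\appendix

\section{Spherical walls of arbitrary shape}
\label{app:sphere}

Here we repeat the argument of Sec.~\ref{sec:shape} without the flat-wall approximation. Let $U(r)$ be bounded and non-decreasing with $U(0)=0$, and let $\chi$ be a real, normalised bound state. Writing $f=f_Q$ and $s=\omega^2-Q^2$, the radial equations give
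\begin{equation}
(\chi'f-\chi f')'=(U-s)\,\chi f\,.
\end{equation}
Define $\varphi=\int_r^\infty\chi f$ and $y=\int_r^\infty U\chi f$. Then $y=s\varphi-(\chi'f-\chi f')$, and in particular $y(0)=S_l(Q)$. Since $y'=-U\chi f$,
\begin{equation}
(y^2)'=U\left[s(\varphi^2)'+f^2(\chi^2)'-\chi^2(f^2)'\right].
\end{equation}
We integrate over $r$, treating the first two terms by parts:
\begin{equation}
S_l(Q)^2=\int dr\,U'\left(\chi^2f^2+s\varphi^2\right)+2\int dr\,U\chi^2(f^2)'\,.
\end{equation}
Now drop the non-negative term containing $\varphi^2$ and integrate over $Q$. This introduces
\begin{equation}
D(r)=\int_0^\omega dQ\,f_Q(r)^2=\frac1r\int_0^{\omega r}dx\,x^2j_l^2(x)\,.
\end{equation}
Because $rD$ is increasing, $D'\geq-D/r$. Eq.~\eqref{eq:radial} then gives the exact inequality
\begin{equation}
\Gamma_{\gamma\gamma}\geq\frac{g^2}{32\pi^2\omega}\int dr\,\chi^2D\left(U'-\frac{2U}{r}\right).
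\label{eq:spherebound}
\end{equation}

The term $2U/r$ is the curvature correction. Relative to $U'$, it is of the order of the depth to which the axion penetrates the wall, divided by $R$. When this ratio is small, the virial theorem $\int dr\,\chi^2(rU'+2U)=2\omega^2$ gives $\int dr\,\chi^2U'\to2\omega^2/R$ for any profile. For a hard wall $D(R)=\omega c_{nl}/2$, and the right-hand side of Eq.~\eqref{eq:spherebound} equals Eq.~\eqref{eq:hard}. Interference between different parts of the wall therefore does not cancel the emission.

\section{Photon spectrum}
\label{app:spectrum}

For a hard wall, $dP/dq\propto\mu$ at fixed $\omega$. Including the incident flux, the decays are distributed as $\mu^2d\mu\,dq$ with $|q|<\omega\mu$. The pair has tangential momentum $\omega\sqrt{1-\mu^2}$, so $d^3Q\propto\mu\,d\mu\,dq$. The distribution is thus $\mu\,d^3Q$ on the ball $Q<\omega$.

Let $v=Q/\omega$ be the velocity of the pair and $\vartheta$ its angle to the normal. Then $\mu=\sqrt{1-v^2\sin^2\vartheta}$. Integrating over $\vartheta$ gives the normalised distribution
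\begin{equation}
p(v)=2v\left[v+(1-v^2)\,{\rm artanh}\,v\right],\qquad0<v<1\,.
\end{equation}
At fixed $v$, the energy fraction $x=E/\omega$ of each photon is uniform between $(1-v)/2$ and $(1+v)/2$. With $w=|2x-1|$, the number of photons per decay and per unit $x$ is
\begin{equation}
h(x)=2\int_w^1dv\,\frac{p(v)}{v}
=\frac43\left[1-w^2+\ln\frac{4}{1-w^2}-w(3-w^2)\,{\rm artanh}\,w\right].
\end{equation}
Substituting $1-w^2=4x(1-x)$ gives Eq.~\eqref{eq:h}. By Eq.~\eqref{eq:Lgeneral}, the number of decays per unit time and unit $\omega$ is $g^2R^2\omega^4n/64\pi^3$. Multiplying by $h(E/\omega)/\omega$ and integrating gives Eq.~\eqref{eq:spectrum}.

\section{Graviton emission}
\label{app:graviton}

The graviton couples through $\frac\kappa2h_{\mu\nu}T^{\mu\nu}$, with $\kappa=2/M_{\rm pl}$. Only the total stress tensor of the axion and dilaton is conserved, so the recoil of the wall must be included. This is simplest with polarisations that are transverse and traceless along the wall, which are known to decouple from its scalar fluctuations \cite{DeWolfe}.

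Boosts along a flat wall are symmetries and leave $k$, $k'$ and $q$ unchanged. For $q\neq0$ we can boost to a frame in which the graviton travels along $z$. It then couples only to $T_{xx}-T_{yy}$ and $T_{xy}$. The dilaton contributes $(\partial_x\phi)^2-(\partial_y\phi)^2$ and $\partial_x\phi\,\partial_y\phi$ to these components. Both are quadratic in its fluctuation, because the background depends only on $z$. The tree diagram in which the recoiling wall emits the graviton therefore vanishes for these polarisations, and only direct emission from the axion remains.

In this frame the axion has the same tangential momentum $\mathbf p$ before and after the emission. Energy conservation, $\sqrt{p^2+k^2}=\sqrt{p^2+k'^2}+|q|$, gives
\begin{equation}
p^2=\frac{\lambda}{4q^2}\,,\qquad\lambda=\left[(k-k')^2-q^2\right]\left[(k+k')^2-q^2\right].
\end{equation}
The amplitude is $\mathcal M=\kappa\,\epsilon_{ij}p_ip_j\,I$, with the overlap integral
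\begin{equation}
I=4\int_0^\infty dz\,\sin kz\,\sin k'z\;e^{-iqz-0^+z}=\frac{8iqkk'}{\lambda}\,.
\end{equation}
The two polarisations give $\sum|\epsilon_{ij}p_ip_j|^2=p^4/2$, so
\begin{equation}
\sum|\mathcal M|^2=\frac{2\kappa^2k^2k'^2}{q^2}\,.
\end{equation}
As a check, let $K$ be the graviton four-momentum. In the soft limit, the factor of Ref.~\cite{Weinberg},
\begin{equation}
\frac\kappa2\,\epsilon_{ij}p_ip_j\left(\frac{1}{p_{\rm out}\cdot K}-\frac{1}{p_{\rm in}\cdot K}\right),
\end{equation}
has magnitude $4\kappa|\epsilon_{ij}p_ip_j|\,k|q|/\lambda$. Multiplying by the reflection amplitude $2k$ reproduces $|\mathcal M|$.

The kinematics is that of a decay in $2+1$ dimensions, from mass $k$ to masses $k'$ and $|q|$. The two-body phase space in that dimension is $1/4k$. Hence
\begin{equation}
dP_h=\frac{1}{2k}\,\frac{1}{4k}\,\frac{dk'}{2\pi}\frac{dq}{2\pi}\sum|\mathcal M|^2
=\frac{\kappa^2k'^2}{16\pi^2q^2}\,dk'\,dq\,,
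\end{equation}
which is Eq.~\eqref{eq:graviton}.

In the frame where the axion arrives at normal incidence, the emission is isotropic along the wall. In the pocket frame the mean graviton energy is therefore $\omega(k^2+q^2-k'^2)/2k^2$. Setting $x=k'/k$ and $\eta=|q|/k$, and counting both signs of $q$, the energy emitted with $\eta>\delta$ is $\kappa^2J\omega k^2/16\pi^2$, where
\begin{equation}
J=\int_\delta^1\frac{d\eta}{\eta^2}\int_0^{1-\eta}dx\,x^2(1+\eta^2-x^2)
=\int_\delta^1d\eta\left(\frac{2}{15\eta^2}-\frac23+\frac{2\eta}{3}-\frac{2\eta^3}{15}\right).
\end{equation}
Evaluating the last integral gives Eq.~\eqref{eq:J}.

\end{document}
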